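\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{\ensuremath{\mathcal{PT}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Existence and Stability of Hybrid Breathers in Nonlinear \PT-Symmetric Metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planar arrays of split-ring dimers with balanced gain and loss have been reported to carry hybrid breathers, which are localized in one direction and wave-like in the other. The evidence consists of simulations and a linear model of the tails. We prove that exact hybrid breathers exist on the infinite lattice, for the parameters of those simulations and in both orientations, even at frequencies inside the linear band. No small ones exist above the band. For weak coupling we construct hybrid breathers of finite amplitude and decide their linear stability, apart from borderline cases, by an explicit criterion. Stable ones occur in both orientations, below and above the band.
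\end{abstract}

\maketitle

\section{Introduction}

Magnetic metamaterials can be modeled as lattices of inductively coupled circuits, one for each split-ring resonator. With nonlinear capacitors such lattices support discrete breathers, i.e., time-periodic and spatially localized oscillations \cite{LET,FG}. If lossy rings alternate with amplifying ones, the lattice becomes parity-time (\PT) symmetric \cite{BB,KYZ}. For chains of this kind, breathers have been found numerically \cite{LT}, and envelope solitons \cite{WA} and localized traveling waves \cite{Ag} have been studied.

B\"ohrkircher, Erfort, Cartarius, and Wunner \cite{BECW} simulated a planar array of $30\times15$ rings. They observed a long-lived state that decays along the dimer chains and forms a standing wave across them, and called it a hybrid breather. A linear ansatz reproduced its tails. The same ansatz also allowed states of the other orientation and states above the linear band, but neither was found. Since the ansatz does not determine the nonlinear core, it leaves open which of these states exist and whether they are stable.

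The closest rigorous results concern other models. Breathers of Hamiltonian lattices can be continued from zero coupling \cite{MA}. This includes states with a phase gradient along a line of excited sites \cite{Aubry,CA}, and the slow phase modes of such multibreathers are governed by a weighted Laplacian \cite{ACSA,CAR}. Pelinovsky and Yang \cite{PY} determined the transverse stability of line solitons of the discrete nonlinear Schr\"odinger equation, using a Hamiltonian eigenvalue count and the resolvent analysis of Ref.~\cite{PS}. Bifurcations from band edges have been justified for Klein-Gordon lattices \cite{BPP} and for the \PT-symmetric Gross-Pitaevskii equation \cite{DP}. We borrow from all of these works. In the metamaterial, however, all time harmonics are coupled and no Hamiltonian structure is available. Moreover, each half plane beside the breather is an amplifying medium whose \PT{} symmetry is broken by the core.

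Our aim is to establish existence and stability of hybrid breathers for the full circuit equations. Section~\ref{sec:sys} introduces the system and states three theorems. They are proved in Sec.~\ref{sec:an} and then applied to the parameters of Ref.~\cite{BECW}. Section~\ref{sec:sum} summarizes the results and their limits.

\section{System and Main Results}
\label{sec:sys}

We take the model of Ref.~\cite{BECW}, with both indices shifted by one. The charges $q_n(t)$ at the sites $n=(l,k)\in\mathbb Z^2$ obey
\begin{equation}
(1+\Lambda)\ddot q+\gamma\Sigma\dot q+f(q)=0,\qquad f(q)=q+F(q),\quad F(q)=\alpha q^2+\beta q^3 .
\label{eq:model}
\end{equation}
Here $\Sigma=(-1)^{l+k}$ distinguishes loss from gain, and $\Lambda$ is a symmetric nearest-neighbor matrix. Its entries are $\lambda$ within the dimers $\{(2j,k),(2j+1,k)\}$, $\lambda'$ on the other horizontal bonds, and $\hat\lambda$ on the vertical bonds. The horizontal and vertical parts of $\Lambda$ commute, and $\Lambda\Sigma=-\Sigma\Lambda$. We put
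\[
\Lambda_\pm=|\lambda|\pm(|\lambda'|+2|\hat\lambda|)
\]
and assume throughout that $\Lambda_->0$ and $\lambda'\hat\lambda\ne0$. The spectrum of $\Lambda$ is then $\pm[\Lambda_-,\Lambda_+]$. The values used in Ref.~\cite{BECW} are
\begin{equation}
\lambda=-0.17,\quad\lambda'=-0.1,\quad\hat\lambda=-0.015,\quad\gamma=0.002,\quad\alpha=-0.4,\quad\beta=0.08 .
\label{eq:ref}
\end{equation}
With $\rho(l,k)=(1-l,-k)$, the \PT{} operation $q_n(t)\mapsto q_{\rho n}(-t)$ maps solutions to solutions.

A linear wave $ze^{i\omega t}$ satisfies $L(\omega)z=0$, where $L(\omega)=1-\omega^2(1+\Lambda)+i\gamma\omega\Sigma$. For $0<\omega\neq1$ define real numbers $\mu$ and $|\sigma|<\pi/2$ by $\omega^2\mu e^{i\sigma}=1-\omega^2+i\gamma\omega$. The phase rotation $E=e^{i\sigma\Sigma/2}$, familiar from \PT-symmetric dimers \cite{KYZ}, satisfies $E\Lambda E=\Lambda$, so
\begin{equation}
L(\omega)=\omega^2E\,[\mu(\omega)-\Lambda]\,E .
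\label{eq:gauge}
\end{equation}
The linear band is thus $\Lambda_-\le|\mu|\le\Lambda_+$, and frequencies above it have $\mu<-\Lambda_+$.

A \emph{hybrid breather} is a nonzero solution that is $2\pi$-periodic in $s=\Omega t$, decays exponentially in a coordinate $x_n$, and is of one of the following types:
\begin{align*}
&\text{(C) wave along a column:}&&q_{l,k+2}(s)=q_{l,k}(s-2\kappa),&&x_n=l-\tfrac12;\\
&\text{(R) wave along a row:}&&q_{l+2,k}(s)=q_{l,k}(s-2\kappa),&&x_n=k;\\
&\text{(S) standing wave, }N\ge2:&&q_{l,k+2N}=q_{l,k},\ \ q_{l,-k}(s)=q_{l,k}(s+\pi),&&x_n=l-\tfrac12 .
\end{align*}
In each case $\Lambda$ is the sum of a part acting along the breather and a part acting across it. On first harmonics $ze^{is}$ of the given type, the former is a finite Hermitian matrix with largest eigenvalue
\[
\lambda_0=2|\hat\lambda\cos\kappa|\ \ \text{(C)},\qquad|\lambda+\lambda'e^{2i\kappa}|\ \ \text{(R)},\qquad2|\hat\lambda|\cos(\pi/N)\ \ \text{(S)}.
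\]
This eigenvalue is simple, unless $\cos\kappa=0$ in type C. After suitable sign changes of the sites, the latter part is a chain with alternating positive couplings $(\lambda_1,\lambda_2)$. These are $(|\lambda|,|\lambda'|)$ for C and S, and $(|\hat\lambda|,|\hat\lambda|)$ for R. Let $\varphi$ be the top eigenvector, normalized to mean square one and multiplied by these signs. By simplicity its phase can be chosen so that $\varphi_{\rho n}=\bar\varphi_n$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\Lambda_+\le0.3$, $|\gamma|\le\Lambda_-/2$, $\alpha\neq0$, and $\beta\le\alpha^2/2$. These conditions hold for the values \eqref{eq:ref}.}

\emph{(a) Fix a type and $\kappa$ or $N$, with $\cos\kappa\ne0$ in type C. For every sufficiently small $\eta>0$ there is a hybrid breather whose frequency $\Omega<1$ is given by}
\begin{equation}
\mu(\Omega)=\mu_\eta:=\lambda_0+\sqrt{\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\cosh2\eta}\,.
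\label{eq:freq}
\end{equation}
\emph{With positive constants $c$ and $\Gamma$ specified in Sec.~\ref{sec:small}, it has the form}
\begin{equation}
q_n=2\eta\sqrt{\frac{2}{c\Gamma}}\,\sech(\eta x_n)\,\re\big(e^{-i\sigma\Sigma_n/2}\varphi_ne^{i\Omega t}\big)+O\big(\eta^2e^{-\eta|x_n|/2}\big).
\label{eq:profile}
\end{equation}

\emph{(b) There is $\delta>0$ such that no hybrid breather of any type with frequency above the band satisfies $\sup|q|\le\delta$.}
\medskip

Equation \eqref{eq:freq} is the tail relation of Ref.~\cite{BECW}, and Eq.~\eqref{eq:profile} supplies the core. Type S with $N=5$ gives the frequency branch to which that reference assigns its numerical solution. Type R is the orientation that was not found there. Whenever $\mu_0<\Lambda_+$, the small solutions lie \emph{inside} the linear band. For the values \eqref{eq:ref} and $N=5$, the branch starts at $\Omega\approx0.8790$, while the band starts at $0.8771$. The requirement in Ref.~\cite{BECW} that $\Omega$ avoid the band is therefore not necessary.

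To reach finite amplitudes we replace $(\Lambda,\gamma)$ in Eq.~\eqref{eq:model} by $(\eps\Lambda,\eps\gamma)$ with small $\eps>0$. The inequalities of Theorem 1 are no longer assumed. Let $u(s)$ be an even solution of $\Omega^2u''+f(u)=0$ with minimal period $2\pi$, whose frequency has a nonzero derivative with respect to the energy. Then $u$ depends smoothly on $\Omega$. With $\langle\cdot\rangle$ the average over $s$, we define
\[
J=\Omega\langle u'^2\rangle,\qquad J'=\frac{dJ}{d\Omega}\ne0,\qquad g(\theta)=\frac{\langle u'(s)\,u''(s-\theta)\rangle}{\langle u'^2\rangle}.
\]
The function $g$ is odd, and $g=\sin$ for a harmonic oscillation.

Both orientations can be treated together by imposing $q_{Gn}(s)=q_n(s-\chi)$, where $G$ preserves $\Lambda$ and $\Sigma$ and has the fundamental domain $\cD$:
\begin{align*}
&\text{(C)}&&G(l,k)=(1-l,k+1),&&\chi=\kappa,&&\cD=\{k=0\},&&(c_{-1},c_0,c_1)=(\hat\lambda,\lambda,\hat\lambda);\\
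&\text{(R)}&&G(l,k)=(l+2,k),&&\chi=2\kappa,&&\cD=\{l=0,1\},&&(c_{-1},c_0,c_1)=(\lambda',\lambda,0).
\end{align*}
The \emph{core} consists of the images under powers of $G$ of the sites $a=(0,0)$ and $b=(1,0)$. The number $c_r$ is the coupling between $a$ and $G^rb$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $1/\Omega\notin\mathbb Z$, and let $\theta$ satisfy}
\begin{equation}
\gamma+\Omega\sum_rc_r\,g(\theta+r\chi)=0,\qquad w:=\sum_rw_r\neq0,\qquad w_r:=c_r\,g'(\theta+r\chi).
\label{eq:balance}
\end{equation}
\emph{For all small $\eps$ there is a \PT-symmetric hybrid breather of frequency $\Omega$, analytic in $\eps$, with $q_a=u(s+\theta/2)+O(\eps)$, $q_b=u(s-\theta/2)+O(\eps)$, and $q_n=O(\eps e^{-2|x_n|})$ outside the core.}
\medskip

Perturbations $\xi(t)\in\ell^2(\mathbb Z^2)$ of this solution obey
\begin{equation}
(1+\eps\Lambda)\ddot\xi+\eps\gamma\Sigma\dot\xi+f'(q)\xi=0 .
\label{eq:var}
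\end{equation}
No symmetry is imposed on $\xi$. Let $\cM$ be the monodromy operator of Eq.~\eqref{eq:var} over $T=2\pi/\Omega$, and put
\[
I_1=J'w,\qquad I_2=w_0(w_1+w_{-1}),\qquad I_3=I_2+4w_1w_{-1},\qquad\hat w(p)=\sum_rw_re^{irp}.
\]

\noindent\textbf{Theorem 3.} \emph{The following holds for the solutions of Theorem 2 and all sufficiently small $\eps>0$.}

\emph{(a) Let $I_1,I_2,I_3>0$, $|\gamma|<\Lambda_-$, $2/\Omega\notin\mathbb Z$, and $\hat w(p)\ne0$ for all real $p$. Then the spectrum of $\cM$ lies on the unit circle, and $\|\cM^j\|\le C_\eps j^2$ for $j\geq1$.}

\emph{(b) If one of $I_1,I_2,I_3$ is negative, or if $|\gamma|>\Lambda_-$, then $\cM$ has spectrum outside the unit disk.}

\section{Analytical Results}
\label{sec:an}

\subsection{The first harmonic}

We first work under the hypotheses of Theorem 1. In both of its parts we have $|\mu(\Omega)|\ge\Lambda_-$ and $\Omega^2\ge3/4$. In part (a) the latter follows from $\Omega^{-2}-1\le\mu_\eta\le1/3$. For $q=\sum_jq^{(j)}e^{ijs}$, Eq.~\eqref{eq:model} reads
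\begin{equation}
L(j\Omega)\,q^{(j)}=-[F(q)]^{(j)} .
\label{eq:harm}
\end{equation}
Here $L(0)=1$. For $|j|\ge2$ the diagonal of $L(j\Omega)$ has modulus at least $j^2\Omega^2-1$, and a Neumann series gives
\begin{equation}
\|L(j\Omega)^{-1}\|\le(0.7j^2\Omega^2-1)^{-1}\le1/1.1 .
\label{eq:neumann}
\end{equation}
This holds in $\ell^\infty$ and in $\ell^2$, also with Bloch boundary conditions. The series shows in addition that the kernel of the inverse decays exponentially.

Write $q=v+y$, where $v=ze^{is}+\bar ze^{-is}$, $y$ contains the other harmonics, and $z=E^{-1}\psi$. To second order in $z$, the function $y$ equals
\[
y_2=-2\alpha|z|^2-\alpha\big[e^{2is}L(2\Omega)^{-1}z^2+\text{c.c.}\big].
\]
By Eq.~\eqref{eq:gauge}, the equation for $j=1$ is exactly
\begin{equation}
\Omega^2(\mu-\Lambda)\psi=\cN(\psi)-E^{-1}\big[2\alpha v(y-y_2)+\alpha y^2+\beta(q^3-v^3)\big]^{(1)},
\label{eq:first}
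\end{equation}
where
\[
\cN(\psi)=(4\alpha^2-3\beta)E^{-2}|\psi|^2\psi+2\alpha^2\,\bar\psi\,L(2\Omega)^{-1}(E^{-2}\psi^2).
\]
Since $|\sin\sigma|=|\gamma|/(\Omega|\mu|)\le1/\sqrt3$, Eq.~\eqref{eq:neumann} and the Cauchy-Schwarz inequality yield
\begin{equation}
\re\sum\bar\psi\,\cN(\psi)\ge\Big(\frac52\sqrt{\frac23}-\frac2{1.1}\Big)\alpha^2\sum|\psi|^4\ge\frac{\alpha^2}5\sum|\psi|^4 .
\label{eq:soft}
\end{equation}
The sums run over one period along the breather. Across it they run over all $x$ if $\psi$ decays, and over one period if $\psi=\varphi$.

\subsection{Proof of Theorem 1}
\label{sec:small}

For part (a) we restrict to \PT-symmetric functions of the given type, so that $\psi_{\rho n}=\bar\psi_n$. We use the Banach algebra norm $\sum_j\sup_ne^{\eta|x_n|/2}|q_n^{(j)}|$. For small $\psi$ the contraction principle solves Eq.~\eqref{eq:harm} for all $j\neq\pm1$, uniformly in small $\eta$. The solution $y=y_2+O(\|\psi\|^3)$ is real analytic in $\psi$ and inherits the symmetries by uniqueness. The last term of Eq.~\eqref{eq:first} is therefore of fourth order.

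Next we invert $\mu_\eta-\Lambda$. Let $\Lambda_x$ be the chain with couplings $\lambda_1,\lambda_2$, and let $\mu'=\mu_\eta-\lambda_0$. The square $\Lambda_x^2$ is a uniform chain on each of the two sublattices. Hence $(\mu'^2-\Lambda_x^2)^{-1}$ has the kernel $e^{-\eta|x-x'|}/(2\lambda_1\lambda_2\sinh2\eta)$ for even $x-x'$, and zero for odd $x-x'$. Multiplying by $\mu'+\Lambda_x$, we obtain
\[
(\mu'-\Lambda_x)^{-1}(x,x')=\Big[\frac c{2\eta}+O(1)\Big]e^{-\eta|x-x'|},\qquad c=\frac{\lambda_1+\lambda_2}{2\lambda_1\lambda_2}.
\]
The eigenvalues below $\lambda_0$ contribute uniformly bounded resolvents, again by a Neumann series. Denoting by $\{\cdot\}_x$ the average along the line $x_n=x$, we have
\begin{equation}
[(\mu_\eta-\Lambda)^{-1}h]_n=\frac c{2\eta}\,\varphi_n\sum_xe^{-\eta|x_n-x|}\{\bar\varphi h\}_x+(\mathcal Rh)_n,\qquad\|\mathcal R\|=O(\eta^{-1}).
\label{eq:green}
\end{equation}
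Both terms preserve the symmetries.

We set $\psi_n=\eta[A(\eta x_n)\varphi_n+r_n]$. The envelope belongs to the real Banach space of Lipschitz functions with $A(-X)=\overline{A(X)}$ and norm $\operatorname{ess\,sup}e^{|X|/2}(|A|+|A'|)$. Write the right-hand side of Eq.~\eqref{eq:first} as $\Omega^2\eta^3h(A,r)$. By Eq.~\eqref{eq:green} it suffices to solve
\begin{equation}
A(X)=\frac{c\eta}2\sum_xe^{-|X-\eta x|}\{\bar\varphi h\}_x,\qquad r=\eta^2\mathcal Rh .
\label{eq:system}
\end{equation}
On bounded sets, $h$ and its first two derivatives are bounded uniformly in $\eta$. The same is true of the first right-hand side in Eq.~\eqref{eq:system}, while the second is $O(\eta)$.

Since $L(2\Omega)^{-1}$ has an exponentially decaying kernel, moving the Lipschitz factor $A^2(\eta x)$ through it costs $O(\eta)$. Thus
\[
h(A,0)=(|A|^2A)(\eta x)\,\Omega^{-2}\cN(\varphi)+O(\eta).
\]
The sequence $\Omega^{-2}\{\bar\varphi\,\cN(\varphi)\}_x$ has period two. We call its mean at $\eta=0$ $\Gamma$. This number is real by \PT{} symmetry and positive by Eq.~\eqref{eq:soft}.

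The kernel $e^{-|X|}$ and its derivative have bounded variation, also with the weight $e^{|X|/2}$. Replacing the Riemann sum over pairs of sites by an integral therefore costs $O(\eta)$ in the norm of $A$. These estimates hold for the underlying trilinear forms, and hence for the derivatives in $A$ as well. At $r=0$ the first equation thus becomes, up to $O(\eta)$,
\[
A=\tfrac12c\Gamma\,e^{-|\cdot|}*(|A|^2A),\qquad\text{i.e.,}\qquad-A''+A=c\Gamma|A|^2A .
\]
It is solved by $A_0=\sqrt{2/(c\Gamma)}\,\sech X$.

The linearized integral equation has the form identity minus compact, since its integral term gains one derivative and decays faster than the weight requires. A null vector $A_1+iA_2$ satisfies
\[
-A_1''+A_1=6\sech^2\!X\,A_1,\qquad-A_2''+A_2=2\sech^2\!X\,A_2 .
\]
The decaying solutions are $A_1\propto A_0'$ and $A_2\propto A_0$. Both are excluded, because $A_1$ is even and $A_2$ is odd. As in Ref.~\cite{DP}, \PT{} symmetry removes the translation and the phase at once.

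Consequently $(A_0,0)$ solves Eq.~\eqref{eq:system} up to $O(\eta)$. The derivative there is, up to $O(\eta)$, a bounded triangular operator with invertible diagonal, so its inverse is uniformly bounded. The Newton-Kantorovich theorem gives an exact solution at distance $O(\eta)$. This proves Eq.~\eqref{eq:profile}. The solution is twice differentiable in time by Eq.~\eqref{eq:neumann}.

For part (b) we use the norm of $L^2$ in $s$ and $\ell^2$ over one period along the breather and all $x$. Let $Z^2=\sum|\psi|^4$. From $|q|\le\delta$ we get $|v|\le2\delta$ and $|y|\le3\delta$. Equations \eqref{eq:harm} and \eqref{eq:neumann} give $\|y\|\le C(Z+\delta\|y\|)$. For small $\delta$ it follows that $\|y\|\le CZ$, and then that $\|y-y_2\|\le C\delta Z$. The constants do not depend on $\Omega>1$ or on the type. Paired with $\psi$, the last term of Eq.~\eqref{eq:first} is therefore $O(\delta Z^2)$. Above the band $\mu-\Lambda\le0$, so Eq.~\eqref{eq:soft} implies
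\[
0\ge\Omega^2\sum\bar\psi(\mu-\Lambda)\psi\ge(\alpha^2/5-C\delta)Z^2 .
\]
For small $\delta$ this forces $Z=0$, and hence $q=0$.

\subsection{Proof of Theorem 2}

Let $U$ be the restriction of $q$ to $\cD$, with $e^{2|x|}U\in\ell^2(\cD;H^2_{\rm per})$. The equation
\[
\Omega^2U''+f(U)+\eps(\Omega^2\Lambda U''+\gamma\Omega\Sigma U')=0
\]
defines an analytic map into the corresponding weighted $L^2$ space. Here $\Lambda$ includes the shifts of $s$ by $\pm\chi$ on bonds that leave $\cD$. Since $\rho\cD=\cD$ and $\rho G\rho=G^{-1}$, we may restrict to functions with $U_{\rho n}(s)=U_n(-s)$.

At $\eps=0$ there is a curve of solutions $U^\theta$, equal to $u(s\pm\theta/2)$ at $a$ and $b$ and zero elsewhere. Outside the core the linearization is $\Omega^2\partial_s^2+1$, which is invertible because $1/\Omega\notin\mathbb Z$. On the core it is a translate of the self-adjoint operator $H=\Omega^2\partial_s^2+f'(u)$. The kernel of $H$ is spanned by $u'$, since the frequency varies with the energy. As $U_a$ determines $U_b$, kernel and cokernel are one-dimensional.

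Lyapunov-Schmidt reduction gives $U=U^\theta+O(\eps)$ and leaves one scalar equation. It is the equation at $a$, multiplied by $u'(s+\theta/2)$ and averaged:
\[
\eps J\Big[\gamma+\Omega\sum_rc_r\,g(\theta+r\chi)\Big]+O(\eps^2)=0 .
\]
After division by $\eps$, the simple root \eqref{eq:balance} persists by the implicit function theorem.

\subsection{Proof of Theorem 3}

\emph{Reduction to Bloch fibers.} Inserting $\xi=e^{i\omega t}\zeta(s)$ with periodic $\zeta$ into Eq.~\eqref{eq:var} gives the operator
\[
\cL(\omega)=(1+\eps\Lambda)(i\omega+\Omega\partial_s)^2+\eps\gamma\Sigma(i\omega+\Omega\partial_s)+f'(q),
\]
which acts from $H^2_{\rm per}(\ell^2)$ to $L^2_{\rm per}(\ell^2)$. It is invertible exactly when $\cM-e^{i\omega T}$ is, and for bounded $\omega$
\begin{equation}
\|(\cM-e^{i\omega T})^{-1}\|\le C\big(1+\|\cL(\omega)^{-1}\|\big).
\label{eq:floquet}
\end{equation}
One direction is variation of constants. For the other, choose a smooth function on $[0,T]$ with the prescribed mismatch of the boundary data, and correct it to a solution by adding $e^{i\omega t}\zeta$.

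The unitary map $\zeta_n(s)\mapsto\zeta_{Gn}(s+\chi)$ commutes with $\cL$. Hence $\cL$ is the direct integral over $p\in[-\pi,\pi]$ of operators $\cL(\omega,p)$ on $\cD$, defined by $\zeta_{Gn}(s)=e^{ip}\zeta_n(s-\chi)$. They depend continuously on $p$ in norm.

At $\eps=0$ the spectrum of $\cM$ is $\{1,e^{\pm iT}\}$. By upper semicontinuity we need only consider small fixed disks around $\omega=0,\pm1$. The disk around $-1$ follows from the one around $+1$ by complex conjugation. In each disk we choose complementary projections $\Pi$ and $Q$ such that $Q\cL Q$ has a uniformly bounded inverse. Then $\cL$ is invertible exactly when
\[
S=\Pi\cL\Pi-\Pi\cL Q(Q\cL Q)^{-1}Q\cL\Pi
\]
is, and $\|\cL^{-1}\|\le C(1+\|S^{-1}\|)$.

\medskip\emph{Phase modes, $\omega$ near $0$.} Let $\Pi$ project onto the two vectors $e_a=u'(s+\theta/2)$ at $a$ and $e_b=u'(s-\theta/2)$ at $b$. The $2\times2$ matrix of $S$ between these vectors is analytic in $(\omega,p,\eps)$. We claim that
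\begin{equation}
S=-J'\omega^2+\eps\Omega J\begin{pmatrix}w&-\hat w(p)\\-\overline{\hat w(p)}&w\end{pmatrix}+O(|\omega|^3+\eps|\omega|+\eps^2).
\label{eq:S}
\end{equation}
At $\eps=0$ the operator on a core site is $H+2i\omega\Omega\partial_s-\omega^2$. Using $H\partial_\Omega u=-2\Omega u''$, we find the diagonal entries
\[
-\omega^2\big(\langle u'^2\rangle+2\Omega\langle u'\partial_\Omega u'\rangle\big)+O(\omega^3)=-J'\omega^2+O(\omega^3).
\]
At $\omega=0$ and first order in $\eps$, the $(a,b)$ entry is
\[
\eps\Omega^2\sum_rc_re^{irp}\langle u'(s)\,u'''(s-\theta-r\chi)\rangle=-\eps\Omega J\hat w(p).
\]
The $(b,a)$ entry is its conjugate, because $g'$ is even. The diagonal entries of this order do not depend on $p$, since no bond joins sites with equal $\Sigma$. They are fixed by the exact null vector $U'=e_a+e_b+O(\eps)$ of $\cL(0,0)$, which makes the row sums vanish at $p=0$. This proves Eq.~\eqref{eq:S}.

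Let $\Delta(\omega,p)=\det S$. The null vector gives $\Delta(0,0)=0$. Complex conjugation gives $\overline{\Delta(\omega,p)}=\Delta(-\bar\omega,-p)$. The \PT{} operation exchanges $e_a$ and $-e_b$ and gives $\Delta(\omega,p)=\Delta(-\omega,-p)$. Thus $\Delta$ is real for real $\omega$, and $\Delta(0,p)$ is even in $p$.

Fix a large $K$. For $|\omega|\ge K\sqrt\eps$ in the disk, the first term of Eq.~\eqref{eq:S} dominates, and $\|S^{-1}\|\le C|\omega|^{-2}$. For $\omega=\sqrt\eps\,z$ with $|z|\le K$,
\begin{equation}
\eps^{-2}\Delta=J'^2(z^2-\nu_-)(z^2-\nu_+)+O(\sqrt\eps),\qquad\nu_\pm(p)=\frac{\Omega J}{J'^2}\big(I_1\pm|J'\hat w(p)|\big).
\label{eq:det}
\end{equation}
By Rouch\'e's theorem there are exactly four zeros. A direct expansion gives
\begin{equation}
w^2-|\hat w(p)|^2=(1-\cos p)\big[(1-\cos p)I_2+(1+\cos p)I_3\big].
\label{eq:identity}
\end{equation}
If some $I_j$ is negative, then $\nu_-(p)<0$ for some $p$. There are then zeros near $z=\pm i|\nu_-|^{1/2}$, which proves the first assertion of part (b).

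Under the hypotheses of part (a) we locate the zeros by sign changes. By Eq.~\eqref{eq:S},
\[
\eps^{-2}\Delta(0,p)=(\Omega J)^2(w^2-|\hat w|^2)+\eps\,d(p,\eps),
\]
where $d$ is analytic, even and periodic in $p$, and zero at $p=0$. Hence $|d|\le C(1-\cos p)$, and Eq.~\eqref{eq:identity} shows that $\Delta(0,p)>0$ for all $p\ne0$. Put $z_*=(\Omega Jw/J')^{1/2}$. At $z=\pm z_*$, Eq.~\eqref{eq:det} equals $-(\Omega J)^2|\hat w|^2+O(\sqrt\eps)$, which is negative uniformly in $p$. At $z=\pm K$ it is positive. All four zeros $z_j$ are therefore real for $p\ne0$, and by continuity also for $p=0$.

The zeros stay away from $\pm z_*$, so at most two of them can be close together. The minimum modulus principle, applied to $\eps^{-2}\Delta/\prod_j(z-z_j)$, gives $|\eps^{-2}\Delta|\ge C^{-1}|\im z|^2$. Throughout this disk we thus have
\begin{equation}
\|\cL(\omega,p)^{-1}\|\le C_\eps|\im\omega|^{-2}.
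\label{eq:res}
\end{equation}

\emph{Continuous spectrum, $\omega$ near $1$.} It remains to show that the half planes do not amplify any wave. We use weighted resolvent bounds in the manner of Refs.~\cite{Kato,PS}. Let $\Pi$ now project onto the $s$-independent functions supported outside the core. At $\eps=0$ and $\omega=1$, the operator $Q\cL Q$ is invertible. Outside the core its eigenvalues are $-j\Omega(2+j\Omega)$ with $j\ne0$, and these are nonzero because $2/\Omega\notin\mathbb Z$. On the core the only Floquet multiplier is $1\neq e^{iT}$.

Let $\Lambda_D$ be the fiber of $\Lambda$ with the core removed, and let
\[
L_D=1-\omega^2(1+\eps\Lambda_D)+i\eps\gamma\omega\Sigma,\qquad B=e^{-|x|}.
\]
Then $\Pi\cL\Pi=L_D+\langle F'(U)\rangle$. Averaging the equation of motion gives $\langle U_n\rangle=-\langle F(U_n)\rangle$. Outside the core, $\langle F'(U)\rangle$ is therefore $O(\eps^2B^2)$, although $F'(U)$ itself is of first order. The blocks $Q\cL\Pi$ and $\Pi\cL Q$ contain only the oscillating part of $F'(U)$ and the bonds to the core. Hence $Q\cL\Pi B^{-1}$ and $B^{-1}\Pi\cL Q$ are $O(\eps)$, and
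\begin{equation}
S=L_D+BVB,\qquad\|V\|\le C\eps^2 .
\label{eq:SV}
\end{equation}
We will show that for nonreal $\omega$ in the disk
\begin{equation}
\|L_D^{-1}\|\le C|\im\omega|^{-1},\qquad\|BL_D^{-1}B\|\le C\eps^{-1}.
\label{eq:two}
\end{equation}

For $|\omega-1|\ge K\eps$ both bounds follow from a Neumann series. Now let $\omega=1+\eps z$ with $|z|\le K$. With $\tilde L=2(1-\omega^2)-L_D$, the anticommutation of $\Lambda_D$ and $\Sigma$ gives
\begin{equation}
L_D\tilde L=\tilde LL_D=\eps^2\omega^4(M^2-\Lambda_D^2),\qquad M^2=\frac{(1-\omega^2)^2+\eps^2\gamma^2\omega^2}{\eps^2\omega^4}=4z^2+\gamma^2+O(\eps).
\label{eq:M}
\end{equation}
Both $\tilde L$ and $B\tilde LB^{-1}$ are $O(\eps)$.

The exterior of the core consists of complete dimers. The spectrum of the self-adjoint operator $\Lambda_D^2$ therefore lies in $[\Lambda_-^2,\Lambda_+^2]$. For $Y$ in this interval, $M^2-Y$ has two simple zeros near $z=\pm\frac12\sqrt{Y-\gamma^2}$. They are real, since $|\gamma|<\Lambda_-$ and $M^2$ is real on the real axis. Thus $|M^2-Y|\ge C^{-1}|\im z|$, which gives the first bound in Eq.~\eqref{eq:two}.

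For the second we need $B(M^2-\Lambda_D^2)^{-1}B$ to be uniformly bounded. This is clear for $|M|\le\Lambda_-/2$. Otherwise we use partial fractions and diagonalize the part of $\Lambda_D$ acting along the breather. That part commutes with $B$ and with the part acting across. It is $2\hat\lambda\cos p$ times the reflection $l\mapsto1-l$ for C, and a Hermitian $2\times2$ matrix for R. We are left with resolvents $(\tau-\Lambda_x)^{-1}$, for bounded $\tau$ off the spectrum, of a half-line chain with couplings $\lambda_1,\lambda_2,\lambda_1,\dots$ and $\lambda_1\geq\lambda_2$.

For the uniform half-line with unit coupling, put $\tau=\varsigma+\varsigma^{-1}$ with $|\varsigma|<1$. The resolvent kernel satisfies
\begin{equation}
\left|\frac{\varsigma^{|j-j'|}-\varsigma^{j+j'}}{\varsigma^{-1}-\varsigma}\right|\le\min(j,j'),\qquad j,j'\ge1 .
\label{eq:half}
\end{equation}
With the weights $B$ it is therefore uniformly bounded, even at the band edges. This settles type R.

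For type C we have $\lambda_1>\lambda_2$ and $\|\Lambda_xv\|\ge(\lambda_1-\lambda_2)\|v\|$, so only $|\tau|\ge(\lambda_1-\lambda_2)/2$ needs attention. Splitting $(\tau-\Lambda_x)v=h$ into even and odd sites gives
\[
v_{\rm e}=(\tau^2-\Lambda_x^2)^{-1}(\tau h_{\rm e}+\Lambda_xh_{\rm o}),\qquad v_{\rm o}=(h_{\rm o}+\Lambda_xv_{\rm e})/\tau .
\]
On the even sites, $\Lambda_x^2$ is exactly $\lambda_1^2+\lambda_2^2$ plus a uniform half-line chain with coupling $\lambda_1\lambda_2$. Equation \eqref{eq:half} applies again, and Eq.~\eqref{eq:two} is proved.

Equations \eqref{eq:SV} and \eqref{eq:two} give $\|BL_D^{-1}BV\|\le C\eps<1/2$. Hence
\[
S^{-1}=L_D^{-1}-L_D^{-1}BV(1+BL_D^{-1}BV)^{-1}BL_D^{-1},
\]
and Eq.~\eqref{eq:res} holds in this disk too.

\medskip\emph{Conclusion of the proof.} By Eqs.~\eqref{eq:floquet} and \eqref{eq:res}, the spectrum of $\cM$ lies on the unit circle. At distance $1/j$ from the circle its resolvent is $O(j^2)$. Cauchy's formula on the circle of radius $1+1/j$ then gives $\|\cM^j\|\le C_\eps j^2$, which proves part (a).

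Finally, if $|\gamma|>\Lambda_-$, the equation $M^2=\Lambda_-^2$ has a root with $\im\omega<0$ by Eq.~\eqref{eq:M}. The linear lattice then has a growing Bloch wave. Cutting it off on large boxes far from the core gives approximate null vectors of $\cL(\omega)$. This completes part (b).

\subsection{Application to the reference parameters}

We now take the nonlinearity and the ratios of $\lambda,\lambda',\hat\lambda,\gamma$ from Eq.~\eqref{eq:ref}, so that $|\gamma|<\Lambda_-=0.04$. In each case $\Omega$ and $\kappa$ are fixed first, and $\eps$ is then taken small.

\emph{Below the band.} Since $10\alpha^2>9\beta$, small oscillations of a single ring have $\Omega<1$ and $J'<0$. As $\Omega\to1$, we have $g\to\sin$ together with all derivatives. The conditions of Theorem 3 are open, so for $\Omega$ close to $1$ they may be checked in this limit.

For type C, Eq.~\eqref{eq:balance} becomes $(\lambda+2\hat\lambda\cos\kappa)\sin\theta=-\gamma$. The root near $\pi$ has $I_1<0$ and is unstable. The root near $0$ has $I_1>0$, $|w_0|>|w_1|+|w_{-1}|$, and
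\[
I_2=2\lambda\hat\lambda\cos^2\theta\cos\kappa,\qquad I_3=I_2+4\hat\lambda^2(\cos^2\kappa-\sin^2\theta).
\]
For $\cos\kappa\ge10^{-4}$ we have $\sin^2\theta<1.4\times10^{-4}$, so both numbers are positive and the hybrid breather is stable. This range includes $\kappa=\pi/5$. For $\cos\kappa<0$ it is unstable.

For type R, put $\theta'=\theta-\chi$. Equation \eqref{eq:balance} becomes $0.17\sin\theta=0.002-0.1\sin\theta'$. For $|\theta'|<\pi/2$ it has a root with $\cos\theta\ge0.8$. Then $w_0<w_{-1}<0=w_1$, and the solution is stable. As $\theta'$ varies, $\chi$ covers $[-2,2]$. Stable row waves thus exist for all $|\kappa|\le1$.

\emph{Above the band.} The function $u/\Omega$ satisfies $v''+\beta v^3+\Omega^{-1}\alpha v^2+\Omega^{-2}v=0$. The even $2\pi$-periodic solution at $\Omega^{-1}=0$ is nondegenerate and continues smoothly in $\Omega^{-1}$. It satisfies $v(s+\pi)=-v(s)$. For large $\Omega$ we therefore have $J\sim\Omega^3\langle v'^2\rangle$, $J'>0$, and $g'(\pi)\to-\langle v''^2\rangle/\langle v'^2\rangle<0$. For small $|\kappa|$, Eq.~\eqref{eq:balance} has a root near $\pi$, with $w_r\approx c_rg'(\pi)$. All nonzero $w_r$ are positive, and $w_0>w_1+w_{-1}$. Theorem 3(a) applies in both orientations.

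\section{Summary}
\label{sec:sum}

Hybrid breathers are exact solutions of the planar \PT-symmetric split-ring lattice. At the parameters of Ref.~\cite{BECW} they bifurcate from linear waves as standing waves and as traveling waves in both orientations, including at frequencies inside the band. Above the band they have an amplitude threshold. At weak coupling they exist at finite amplitude on both sides of the band. Their linear stability on the infinite lattice is then decided, apart from borderline cases, by three explicit signs and the condition $|\gamma|<\Lambda_-$.

Theorems 2 and 3 require small $\eps$, and we have not shown that they extend to $\eps=1$. Nor have we shown that the branches of Theorem 1 continue to the amplitude of the solution computed in Ref.~\cite{BECW}. The stability of those branches, and nonlinear stability in general, remain open.

\end{document}
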